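\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.7cm]{geometry}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\PE}{\mathrm{PE}}
\newcommand{\Dm}{\Delta_{\max}}

\title{The Extra Supercurrent of Maruyoshi-Song Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geometric and anomaly-based criteria for supersymmetry enhancement along Maruyoshi-Song flows have so far been necessary conditions. We derive a sufficient one. For any Lagrangian $\cN=2$ SCFT deformed along an $SU(N)$ or $SO(2N)$ symmetry of fundamental matter, and for any nilpotent orbit, unitarity bounds the infrared scaling dimensions from above, and saturation of the bound forces a second supercurrent to exist. Under the usual assumption on the infrared R-symmetry, this establishes enhancement at arbitrary rank and proves Giacomelli's sufficiency conjecture for these theories. We also determine all non-principal orbits of $J$ which can enhance in the theories $D_k^b(J)$, for every ADE group $J$, and we obtain a no-go result for punctures of type III.
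\end{abstract}

\tableofcontents

\section{Introduction}

Maruyoshi and Song discovered that certain $\cN=1$ deformations of four-dimensional $\cN=2$ superconformal field theories (SCFTs) appear to regain eight supercharges in the infrared (IR) \cite{MS1,MS2}. Their flows provide Lagrangians for several infinite families of Argyres-Douglas theories \cite{AMS,ASS,BG}. All of these fit in the class $D_k^b(J)$, engineered by a sphere with one full and one irregular puncture \cite{WX,Gia17}.

The construction starts from an ultraviolet (UV) theory $\cT$ with a flavor group $G$ and moment map $\mu$. One adds an adjoint chiral field $M$ with
\begin{equation}\label{MS}
\delta W=\Tr(\mu M)\,,\qquad \langle M\rangle=\rho(\sigma^+)\,,
\end{equation}
where $\rho$ embeds $\mathfrak{su}(2)$ in the Lie algebra of $G$. The problem is to decide which pairs $(\cT,\rho)$ lead to enhancement.

Giacomelli extracted from anomaly matching a test that every enhancing flow must pass, and conjectured that it is also sufficient \cite{Gia18}. Carta, Giacomelli, Hayashi and Savelli \cite{CGHS} interpreted enhancement through Hitchin systems and gave necessary conditions on the Seiberg-Witten (SW) curve. They left two questions open. The first is why all known enhancing non-principal orbits become principal in another $D_k^b(J)$ realization of the same theory. The second is whether irregular punctures with degenerate eigenvalues (type III) can ever give enhancement. The flows have recently been related to subquivers of BPS quivers as well \cite{DZM}.

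None of these conditions produces the additional supercharges. The superconformal index can do so: Evtikhiev showed that a positive value of one of its coefficients implies an extra supercurrent \cite{Evt}. This test is normally applied one theory at a time, by expanding the index (see e.g.~\cite{CMNS}). At arbitrary rank, the closest result we know is due to Benvenuti \cite{Ben}, who identifies the supercurrent in the tree-level cohomology of a different set of $\cN=1$ Lagrangians.

Here we compute the relevant coefficient exactly, for all ranks and all orbits at once. Let $\cT$ be any Lagrangian SCFT in which $G=SU(N)$ or $SO(2N)$ rotates fundamentals of a gauge factor $SU(n)$ or $USp(n)$ respectively. Let $d-1$ be the largest spin in the adjoint of $G$ under $\rho$, and $M_{\rm top}$ the corresponding component of $M$. Whenever $d>n$, we find
\begin{equation}\label{intro}
D^{\rm IR}(M_{\rm top})\le\frac{d}{d+1-n}\,,\qquad\text{and equality implies }\cN\ge2\,.
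\end{equation}
The only dynamical input is the usual identification of the IR R-symmetry, stated below as Assumption A. It follows that Giacomelli's conjecture holds for these theories, and that supersymmetry does enhance in all the Lagrangian families proposed in \cite{MS1,MS2,AMS,ASS,BG}.

We then address the two questions of \cite{CGHS}, for Lagrangian and non-Lagrangian theories alike. For $D_k^b(J)$ the anomaly condition collapses to one Lie-theoretic equation, which we solve for all $J$, $b$, $k$ and all orbits of $J$. Every solution is a principal orbit in some realization. For type III punctures we show that no orbit enhances, provided the term linear in $z$ in the SW curve corresponds to a Coulomb-branch (CB) operator.

Section \ref{s:current} contains the derivation of \eqref{intro} and its interpretation on the SW curve. Section \ref{s:syst} turns it into a necessary and sufficient criterion, illustrates it in $SU(3)$ SQCD, and treats non-principal orbits and type III punctures. Section \ref{s:concl} lists what remains open.

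\section{SUSY enhancement and unitarity}\label{s:current}

In this section we show that enhancement follows from the saturation of a unitarity bound. The key point is that the supercurrent appears at first order in one fugacity of the index, and there it is the term of lowest charge.

\subsection{Preliminaries}

Let $u_1,\dots,u_r$ be the CB generators of $\cT$, with dimensions $1<\Delta_i\le\Dm$, and let $G$ be simple. Under $\rho$ the adjoint decomposes as $\bigoplus_jV_j$, and one singlet $M_{j,-j}$ from each summand stays coupled. The deformation preserves
\begin{equation}
J_+=2I_3\,,\qquad J_-=R_{\cN=2}-2\rho(\sigma_3)\,,
\end{equation}
where $\rho(\sigma_3)$ has eigenvalues $-j,\dots,j$ on $V_j$. We call $w=(J_--J_+)/2$ the \emph{weight} of an operator. The $u_i$ and the singlets have $J_+=0$ and
\begin{equation}
w(u_i)=\Delta_i\,,\qquad w(M_{j,-j})=j+1\,.
\end{equation}
The largest singlet weight is $d=j_{\max}+1$. The trial R-symmetry is
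\begin{equation}\label{R}
R=J_++\tfrac23\,\alpha\, w\,,
\end{equation}
so these operators have IR dimension $\alpha w$. Those with $\alpha w\le1$ become free, and we remove them with flipping fields \cite{flip}. We make the standard assumption of \cite{MS1,MS2,AMS}:
\begin{quote}
{\bf Assumption A.} The flipped theory flows to a unitary $\cN=1$ SCFT whose R-symmetry is \eqref{R}, with $\alpha>0$ given by a-maximization \cite{IW}.
\end{quote}
This assumption makes no reference to extended supersymmetry.

We write the index as
\begin{equation}
\cI=\Tr(-1)^F\,p^{\,j_2+j_1+I_3}\,q^{\,j_2-j_1+I_3}\,\xi^{\,w}\,.
\end{equation}
Setting $\xi=(pq)^{\alpha/3}\zeta$ gives the $\cN=1$ index of the IR theory, with $\zeta$ a flavor fugacity. In terms of the index $\cI_\cT$ of the UV theory one has \cite{MS2,AMS}
\begin{equation}\label{flow}
\cI=\cI_\cT\big|_{\rho}\;\frac{\prod_j\Gamma(\xi^{j+1})}{\prod_{\cO}\Gamma(\xi^{w(\cO)})}\,,\qquad
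\Gamma(y)=\PE\left[\frac{y-pq/y}{(1-p)(1-q)}\right].
\end{equation}
Here $|_\rho$ sets the $G$ fugacity to $\xi^{-\rho(\sigma_3)}$, the label $\cO$ runs over the flipped operators, and $\PE$ is the plethystic exponential. The center of $G$ is unbroken along the flow. We always restrict the trace to states neutral under it, which keeps or discards entire superconformal multiplets.

We need one fact from representation theory, which underlies the test of \cite{Evt}. The reduced index $(1-p)(1-q)(\cI-1)$ is a sum over short multiplets. A primary of spin $(j_1,j_2)$ and charge $R$ contributes \cite{CDI,Evt}
\begin{equation}
\begin{array}{ll}
\text{chiral:}&(-1)^{2j_1}\,(pq)^{R/2}\,\hat\chi_{j_1}\,,\\[2pt]
\text{semishort:}&(-1)^{2j_1+2j_2+1}\,(pq)^{R/2+j_2+1}\,\hat\chi_{j_1}\,,
\end{array}
\end{equation}
where $\hat\chi_{j_1}$ is the $SU(2)$ character, with $\hat\chi_{1/2}=(p+q)/\sqrt{pq}$. Free fields with spin give one more term from their equation of motion, which is never a positive multiple of $\hat\chi_{1/2}$. A positive doublet can therefore only come from a semishort multiplet with $j_1=\frac12$ and integer $j_2$. For these, unitarity demands $R\ge\frac23(j_1-j_2)$, so the exponent of $pq$ is at least $\frac76+\frac23j_2$. Hence
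\begin{equation}\label{unit}
\text{a term }(pq)^E\hat\chi_{1/2}\text{ with positive coefficient requires }E\ge\tfrac76\,.
\end{equation}
If $E=\frac76$, the primary has spin $(\frac12,0)$, $R=\frac13$ and dimension $\frac52$. This is the multiplet of an extra conserved supercurrent.

\subsection{The index at first order in $q$}\label{ss:UV}

Let $\cT$ be a Lagrangian SCFT and $N\ge3$. Suppose that one of the following holds:
\begin{itemize}
\item $G=SU(N)$ rotates $N$ fundamental hypermultiplets of a gauge factor $SU(n)$;
\item $G=SO(2N)$ rotates $2N$ fundamental half-hypermultiplets of a gauge factor $USp(n)$, with $n$ even.
\end{itemize}
We call these fields quarks, and take them neutral under the other gauge factors. The rest of the theory is arbitrary, and it may contain further fundamentals of the same factor. We claim that, with $\Delta_*=n$,
\begin{equation}\label{P}
\cI_\cT=\cI_0\left[1+\frac{pq}{\xi}\,\frac{1-\xi}{1-p}\,\frac{1-\xi^{\Delta_*}}{1-p\,\xi^{\Delta_*-1}}\,\chi_{\rm adj}\right]+q^{1/2}\cI_{1/2}+q\,\cI_1+O(q^{3/2})\,.
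\end{equation}
It is part of the claim that $\cI_0,\cI_{1/2},\cI_1$ are independent of $q$ and of the $G$ fugacity, that $\cI_0-1$ contains only positive powers of $\xi$, and that $\cI_1$ contains no power below $\xi^{-1}$.

The single-letter indices of vector multiplets and half-hypermultiplets are
\begin{equation}
f_V=-\frac{p}{1-p}-\frac{q}{1-q}+\frac{\xi-pq/\xi}{(1-p)(1-q)}\,,\qquad f_H=\frac{\tau f}{1-q}\,,
\end{equation}
where $\tau=(pq/\xi)^{1/2}$ and $f=(1-\xi)/(1-p)$. At $q=0$ the hypermultiplets drop out. The gauge integral then factorizes over the simple factors, each carrying the Macdonald density
\begin{equation}\label{measure}
\prod_{\text{roots }\beta}\frac{(e^\beta;p)_\infty}{(\xi e^\beta;p)_\infty}\,.
\end{equation}
Expansions of indices around this density have been used for other purposes in \cite{RH,HRW}. The constant term identity \cite{Cher} gives
\begin{equation}
\cI_0=\prod_i\frac{(p\,\xi^{\Delta_i-1};p)_\infty}{(\xi^{\Delta_i};p)_\infty}\,,
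\end{equation}
which has the stated form. In every letter the exponent of $\xi$ is at least minus that of $q$, which proves the statement about $\cI_1$.

Terms with a single quark letter are charged under the center of $G$. Up to order $q$, the dependence on $G$ thus comes only from terms with exactly two quark letters. These already carry a factor of $q$, so we may average them at $q=0$. Denote by $\langle\cdot\rangle$ the normalized average with density \eqref{measure}, and by $\chi_V$ the character of the $n$-dimensional gauge representation.

\subsubsection*{Unitary groups}

The center-neutral term is $\tau^2f^2\langle\chi_V\bar\chi_V\rangle(\chi_{\rm adj}+1)$. The character $\chi_V$ is the Macdonald polynomial $P_{(1)}$ with parameters $(p,\xi)$, whose norm is \cite[Ch.~VI.9]{Mac}
\begin{equation}\label{norm}
\langle\chi_V\bar\chi_V\rangle=\frac{1-p}{1-\xi}\;\frac{1-\xi^n}{1-p\,\xi^{n-1}}\,.
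\end{equation}
This gives \eqref{P}.

\subsubsection*{Symplectic groups}

Let $g_2$ be the coefficient of $\tau^2$ in $\PE[\tau f\chi_V]$. The two-quark term is
\begin{equation}
\tau^2\left[\langle g_2\rangle\,\chi_{\rm sym}+\langle f^2\chi_V^2-g_2\rangle\,\chi_{\rm adj}\right],
\end{equation}
where $\chi_{\rm sym}$ is the character of the symmetric square of the vector of $SO(2N)$. In terms of Macdonald polynomials in the $n$ eigenvalues, $g_2$ is proportional to $P_{(2)}$, and \cite{Mac}
\begin{equation}
\chi_V^2=P_{(2)}+\frac{(1-p)(1+\xi)}{1-p\xi}\,P_{(1,1)}\,.
\end{equation}
For $USp(n)$, \eqref{measure} is the Koornwinder density with parameters $\pm\sqrt\xi,\pm\sqrt{p\xi}$. The averages of all $P_\lambda$ against it were established by Rains and Vazirani \cite{RV} (see also Eq.~(3.2.1) of \cite{RW}). In degree two they read
\begin{equation}
\langle P_{(2)}\rangle=0\,,\qquad\langle P_{(1,1)}\rangle=\frac{(1-\xi^n)(1-p\xi)}{(1-p\,\xi^{n-1})(1-\xi^2)}\,.
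\end{equation}
The symmetric representation therefore drops out, and $\langle\chi_V^2\rangle$ equals the right-hand side of \eqref{norm}. This gives \eqref{P} again.

\subsection{The extra supercurrent}\label{ss:main}

We can now state the main result. It uses the Lagrangian only through \eqref{P}.
\begin{quote}
\emph{Let the index of $\cT$ have the form \eqref{P}, with $\Delta_*$ one of the $\Delta_i$. Let $\rho$ be any embedding with $d>\Delta_*$, and let Assumption A hold. Then}
\begin{equation}\label{bound}
\alpha\le\frac1\sigma\,,\qquad\sigma:=d+1-\Delta_*\,.
\end{equation}
\emph{If equality holds, the IR theory has an extra conserved supercurrent.}
\end{quote}

Suppose that $\alpha\sigma\ge1$. We must show that $\alpha\sigma=1$ and that the supercurrent exists. Note that $\sigma>1$, and that every flipped operator has
\begin{equation}\label{flipped}
w(\cO)\le1/\alpha\le\sigma\,.
\end{equation}
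We insert \eqref{P} in \eqref{flow} and use
\begin{equation}
\frac{1-\xi}{\xi}\,\chi_{\rm adj}\big|_\rho=\sum_j\left(\xi^{-j-1}-\xi^{j}\right),\qquad
\Gamma(y)=\frac{1}{(y;p)_\infty}\left[1+q\,\frac{y-p/y}{1-p}+O(q^2)\right].
\end{equation}
The $q^0$ term of $\cI$, which we call $\widetilde\cI_0$, is again $1$ plus positive powers of $\xi$. The coefficient of $q$ is
\begin{equation}
\frac{p\,\widetilde\cI_0}{1-p}\left[\left(\frac{1-\xi^{\Delta_*}}{1-p\,\xi^{\Delta_*-1}}-1\right)\sum_j\xi^{-j-1}+\sum_\cO\xi^{-w(\cO)}\right]+\dots\,,
\end{equation}
where the dots contain no power below $\xi^{-1}$. The $-1$ in the round bracket comes from the fermions of the singlets, and it cancels the most negative powers of $\xi$. What remains is
\begin{equation}\label{orderq}
\frac{p\,\widetilde\cI_0}{1-p}\left[\frac{p-\xi}{1-p\,\xi^{\Delta_*-1}}\sum_j\xi^{\Delta_*-j-2}+\sum_\cO\xi^{-w(\cO)}\right]+\dots\,.
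\end{equation}
By \eqref{flipped}, the lowest power of $\xi$ here is $\xi^{-\sigma}$. Neither $\widetilde\cI_0$ nor the dots affect its coefficient. Hence
\begin{equation}\label{coef}
(1-p)(1-q)(\cI-1)\Big|_{q^1\xi^{-\sigma}}=m\,p^2+m'p\,,
\end{equation}
where $m\ge1$ is the number of singlets of weight $d$, and $m'$ is the number of flipped operators of weight exactly $\sigma$.

There is no term $p^3q^0\xi^{-\sigma}$, so $p^2q\,\xi^{-\sigma}$ is the highest weight of a doublet. The reduced index thus contains
\begin{equation}
m\,(p+q)\,pq\,\xi^{-\sigma}=m\,(pq)^{\frac32-\frac{\alpha\sigma}{3}}\,\hat\chi_{1/2}\,\zeta^{-\sigma}\,,
\end{equation}
and this is the full coefficient of the doublet with these charges. Since $m>0$, \eqref{unit} gives $\frac32-\frac{\alpha\sigma}3\ge\frac76$, that is $\alpha\sigma\le1$. Therefore $\alpha\sigma=1$, the exponent is $\frac76$, and the extra supercurrent is present. This completes the proof, and \eqref{intro} follows from $D^{\rm IR}(M_{\rm top})=\alpha d$.

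\subsection{Comments about the operator and the curve}

It is instructive to see which operator \eqref{coef} counts. The description we give is classical, and the proof above does not rely on it.

Take $G=SU(N)$ with $N>n$ and $\rho$ principal. We may put $M$ in companion form, with $M_{a,a+1}=1$ and $M_{N,a+1}=c_a$, so that $\det(x-M)=x^N-\sum_ac_ax^a$. Let $\phi$ be the adjoint scalar of $SU(n)$ and $P(x)=\det(x-\phi)=\sum_aP_ax^a$. The F-terms identify the actions of $\phi$ and $M$ on the quarks, so the Cayley-Hamilton theorem gives $P(M)\mu=0$ for the meson matrix $\mu$. The $(1,N)$ entry of this relation is
\begin{equation}\label{CH}
\sum_aP_a\,\frac{\partial W}{\partial c_a}=0\,.
\end{equation}
The second supercharge of $\cT$ annihilates $\mu$ and maps $P_a$ to a chiral spinor $\lambda_a$, so \eqref{CH} also holds with $\lambda_a$ in place of $P_a$. Since $\bar D^2\bar c_a\propto\partial W/\partial c_a$, the spinor
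\begin{equation}\label{S}
S=\sum_{a=0}^{n-2}\bar c_a\,\lambda_a+\dots
\end{equation}
can be completed so that $\bar D^2S=0$. Each term has the charges of $p^2q\,\xi^{-\sigma}$, with $\sigma=N+1-n$. At $\alpha\sigma=1$ the multiplet shortens further and contains a conserved current.

Up to normalizations, the SW curve near the full puncture is $\det(x-M)+zP(x)+O(z^2)=0$. A translation of $z$ shifts $c_a$ by a multiple of $P_a$, while $S$ shifts it by $\lambda_a$. The new supersymmetry is in this sense the fermionic partner of the translation that moves the puncture. It pairs the coefficient of $x^a$ with the spinor partner of the coefficient of $zx^a$, which reproduces the correspondence between UV and IR operators of \cite{Gia18,CGHS}.

Finally, \eqref{P} is not special to Lagrangian theories. Consider $USp(n)$ SQCD with $\rho=[2n+1,1^3]$. Here $\alpha=1/\sigma=1/(n+1)$, and the fixed point is identified with $D_{n+1}(SU(2))$ \cite{AMS}. The triplets of the unbroken $SU(2)$ occur with spins $0$ and $n$, and the corresponding singlets are flipped. The fugacity of the IR $\cN=2$ theory is $\xi'=\xi^{n+1}$, and
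\begin{equation}
\frac{1-\xi}{\xi}\Big(1+\sum_{l=-n}^{n}\xi^l\Big)\frac{1-\xi^n}{1-p\,\xi^{n-1}}
=\frac{1-\xi'}{\xi'}\;\frac{1-\xi'^{\,\Delta'}}{1-p\,\xi'^{\,\Delta'-1}}\,,\qquad\Delta'=\frac{2n}{n+1}\,.
\end{equation}
By \eqref{orderq}, no power below $\xi'^{-1}$ occurs at order $q$. The index of $D_{n+1}(SU(2))$ therefore has the form \eqref{P}, with $\Delta_*=\Delta'$ its largest CB dimension, and our result applies to it as well.

\section{Systematics of the enhancing flows}\label{s:syst}

We now combine \eqref{bound} with anomaly matching. After formulating the criterion and working out an example, we turn to the two questions raised in \cite{CGHS}.

\subsection{A necessary and sufficient criterion}\label{ss:crit}

Let $\cT$ obey the Shapere-Tachikawa relation $8a-4c=\sum_i(2\Delta_i-1)$. Denote by $k_G$ its flavor central charge and by $I_\rho$ the embedding index of $\rho\neq0$, and set $s=d-\Dm$. Giacomelli's test \cite{Gia18} requires $s>0$ and the following two conditions:
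\begin{itemize}
\item[(C1)] Among the weights of the $u_i$ and of the singlets, those larger than $1+s$ are exactly the numbers $\Delta_i+s$, with multiplicities.
\item[(C2)] $\;3k_GI_\rho=s\big[(s+2)(12c-2r)+12\sum_i(\Delta_i-1)^2\big]$.
\end{itemize}
We use two results of \cite{Gia18}. First, if the test is passed, a-maximization gives $\alpha=1/(1+s)$ (Appendix A there). Second, enhancement implies that the test is passed, given the following assumption, which is also implicit in \cite{CGHS}:
\begin{quote}
{\bf Assumption B.} If supersymmetry enhances, the IR Coulomb branch is generated by the $u_i$ and the singlets that do not decouple, and $J_\pm$ span the Cartan subalgebra of the IR R-symmetry.
\end{quote}

For a theory obeying \eqref{P}, consider the three statements
\begin{center}
(i) the test is passed;\qquad (ii) $d>\Delta_*$ and $\alpha=1/\sigma$;\qquad (iii) the IR theory has $\cN\ge2$.
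\end{center}
If (i) holds, then $d>\Dm\ge\Delta_*$ and $\alpha=1/(1+s)\ge1/\sigma$. The bound \eqref{bound} then forces (ii), and Subsection \ref{ss:main} gives (iii). We conclude:
\begin{quote}
\emph{Under Assumption A, {\rm(i)}$\,\Rightarrow\,${\rm(ii)}$\,\Rightarrow\,${\rm(iii)}. If Assumption B also holds, the three statements are equivalent.}
\end{quote}
The implication (i)$\,\Rightarrow\,$(iii) is the conjecture of \cite{Gia18}, which is thereby established for all the theories of Subsection \ref{ss:UV}. The Lagrangian flows to Argyres-Douglas theories proposed in \cite{MS1,MS2,AMS,ASS,BG} belong to this class and pass the test, so they enhance at every rank.

The argument also shows that (i) forces $\Delta_*=\Dm$. In a quiver, the deformed flavors must therefore be attached to a node carrying a CB operator of maximal dimension.

\subsection{An example: $SU(3)$ with six flavors}

Here $\Delta_*=\Dm=3$, $k_G=6$ and $12c-2r=30$, so (C2) reads $I_\rho=\frac53s(s+4)$. Four orbits have $d>3$:
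\begin{equation}
\begin{array}{c|cccc}
\rho&[6]&[5,1]&[4,2]&[4,1^2]\\\hline
\text{bound on }D^{\rm IR}(M_{\rm top})&3/2&5/3&2&2\\
I_\rho&35&20&11&10\\
\frac53s(s+4)&35&20&25/3&25/3
\end{array}
\end{equation}
For $[6]$ the weights above $1+s=4$ are $5$ and $6$. For $[5,1]$ the weights above $1+s=3$ are $4$ and $5$. Both orbits thus satisfy (C1) and (C2), and both flows enhance. The last two orbits violate (C2).

The values $3/2$, $5/3$ and $2$ were obtained in \cite{CGHS} from an Ansatz on the holomorphic one-forms of the curve. We see that they are upper bounds on the true dimensions, whether or not the flow enhances.

The term $m'p$ in \eqref{coef} provides a check, since at $\alpha\sigma=1$ it has the charges of an $\cN=2$ moment map. For $[6]$ one operator has weight $4$, so $m'=1$. For $[5,1]$ three singlets and one CB operator have weight $3$, so $m'=4$. These are the dimensions of the flavor groups $U(1)$ and $SU(2)\times U(1)$ of the expected fixed points $(A_1,A_5)$ and $(A_1,D_6)$.

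\subsection{Non-principal orbits of $D_k^b(J)$}\label{ss:nonp}

From now on we use only the necessity of the test. We therefore rely on Assumption B, but not on \eqref{P}.

Let $J$ be an ADE group of rank $\ell$ and Coxeter number $h$, and set $\nu=b/k$ and $\gamma=\ell h/\nu$. The allowed values of $b$ are $N,N-1$ for $SU(N)$; $2N-2,N$ for $SO(2N)$; $12,9,8$ for $E_6$; $18,14$ for $E_7$; and $30,24,20$ for $E_8$. The theory $D_k^b(J)$ has \cite{Gia17}
\begin{equation}\label{data}
\Dm=h-\nu\,,\qquad k_J=2\Dm\,,\qquad12c-2r=\gamma\,\Dm\,.
\end{equation}
We assume that it has positive rank, i.e.~$h-\nu>1$.

The theory is engineered by an isolated quasi-homogeneous singularity of degree $h$ in four variables, with degrees obeying $v_1+v_2+v_3=h+1$ and $v_4=\nu$. Its Jacobi ring has Poincar\'e polynomial $\prod_a(1-t^{h-v_a})/(1-t^{v_a})$ and dimension $\ell\Dm/\nu$. The degrees in this ring are symmetric about $\Dm-1$, and those below the center are $\Dm-\Delta_i$. Expanding the logarithm of the product at $t=1$ gives the familiar formula for their variance,
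\begin{equation}
\sum_a\frac{h(h-2v_a)}{12}=\frac{h(\Dm-1)}{6}\,.
\end{equation}
Multiplying by the dimension of the ring gives $2\sum_i(\Delta_i-1)^2$, so that
\begin{equation}\label{var}
12\sum_i(\Delta_i-1)^2=\gamma\,\Dm(\Dm-1)\,.
\end{equation}
With \eqref{data} and \eqref{var}, condition (C2) becomes $6I_\rho=\gamma s(d+1)$, or
\begin{equation}\label{lie}
\frac{6I_\rho}{d+1}=\ell h-\gamma\,(h-d)\,.
\end{equation}
The principal orbit has $d=h$ and $I_\rho=\ell h(h+1)/6$, and solves \eqref{lie} for every $\gamma$. All other orbits have $d<h$, and we examine them by type. For classical groups we write $\rho=[y_1,y_2,\dots]$ with $y_1\ge y_2\ge\dots$\,.

\subsubsection*{Type $A$}

For $J=SU(N)$, positive rank means $\nu\le N/2$, so $\gamma\ge2N-2$. We have $d=y_1$ and $6I_\rho=\sum_ay_a(y_a^2-1)\ge d(d^2-1)$. Then \eqref{lie} gives $d(d-1)\le N(N-1)-\gamma(N-d)$, that is $\gamma\le N+d-1$. Hence $\rho=[N-1,1]$ and $\nu=N/2$.

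\subsubsection*{Type $D$}

For $J=SO(2N)$ with $N\ge4$, positive rank means $\nu\le N$, so $\gamma\ge h$. Moreover
\begin{equation}
\ell h=\tfrac12h(h+2)\,,\qquad12I_\rho=\sum_ay_a(y_a^2-1)\,,\qquad d=\max\left(y_1-1,\tfrac12(y_1+y_2)\right).
\end{equation}

Suppose first that $d=y_1-1$. Then $6I_\rho/(d+1)\ge\frac12d(d+2)$, with equality only if $y_2=1$. Equation \eqref{lie} gives $\gamma\le\frac12(h+d+2)$, so $d\ge h-2$. Even parts occur in pairs, which excludes $y_1=2N-2$. Thus $d=h-2$ and all the inequalities are saturated: $\rho=[2N-3,1^3]$ and $\nu=N$.

Otherwise $d=\frac12(y_1+y_2)$ with $y_2\ge y_1-1$. Convexity gives $6I_\rho\ge d(d^2-1)$, and \eqref{lie} implies
\begin{equation}
d^2-(h+1)d+\tfrac12h^2-h\le0\,.
\end{equation}
The discriminant $1+6h-h^2$ is negative for $h\ge8$. For $h=6$ we get $3\le d\le4$, which leaves $[3^2,1^2]$ and $[4^2]$. Both require $\nu=4$.

\subsubsection*{Type $E$}

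For $E_6,E_7,E_8$, positive rank means $\gamma\ge8,9,10$. Equation \eqref{lie} then gives $I_\rho\le B(d)$, where
\begin{equation}
B(d)=\tfrac43(d+1)(d-3)\,,\qquad\tfrac32(d+1)(d-4)\,,\qquad\tfrac53(d+1)(d-6)
\end{equation}
respectively, with equality only for the smallest $\gamma$. Let $H=2\rho(\sigma_3)$, and let $\theta$ be the highest root, with $(\theta,\theta)=2$. Then $d-1=\theta(H)/2$ and $I_\rho=(H,H)/2$, so the Cauchy-Schwarz inequality gives $I_\rho\ge(d-1)^2$. Comparing with $B(d)$, we need $d\ge5,7,11$ respectively. The weighted Dynkin diagrams \cite{CM} give the following values of $d$ in these ranges, and the following smallest index for each:
\begin{equation}
\begin{array}{cl|cccccc}
E_6&d&9&8&6&5&&\\
&\min I_\rho&84&\mathbf{60}&\mathbf{28}&20&&\\
&B(d)&80&\mathbf{60}&\mathbf{28}&16&&\\\hline
E_7&d&14&12&10&9&8&7\\
&\min I_\rho&231&\mathbf{156}&110&84&60&56\\
&B(d)&225&\mathbf{156}&99&75&54&36\\\hline
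E_8&d&24&20&18&15&14&12\\
&\min I_\rho&760&520&399&280&231&156\\
&B(d)&750&490&380&240&200&130
\end{array}
\end{equation}
Only the bold entries survive. They are the orbits $D_5$ and $D_4$ of $E_6$, and the orbit $E_6$ of $E_7$.

\subsubsection*{The complete list}

A nonzero, non-principal orbit of $J$ can therefore lead to enhancement only in the following cases:
\begin{equation}\label{list}
\begin{array}{c|c|c}
\text{theory}&\rho&\text{realization in which $\rho$ is principal}\\\hline
D_2(SU(N))&[N-1,1]&D_2^{N-2}(SU(N-1))\\
D_1^N(SO(2N))&[2N-3,1^3]&D_2(SO(2N-2))\\
D_1^4(SO(8))&[4^2]^{\rm I,II}&D_2(SU(4))\\
D_1^4(SO(8))&[3^2,1^2]&D_2^2(SU(3))\\
D_1^9(E_6)&D_5&D_1^5(SO(10))\\
D_1^9(E_6)&D_4&D_2(SO(8))\\
D_1^{14}(E_7)&E_6&D_1^8(E_6)
\end{array}
\end{equation}
The equivalences between the first and last columns are those listed in \cite{CGHS}, following \cite{Gia17}, except that \cite{CGHS} gives the second row only for even $N$ and $N=5$. That row holds for all $N$: the substitution $z\to x^2z$ maps the curve $x^{2N}+z^2=0$ to $x^{2N-2}+x^2z^2=0$, and changes $x\,{\rm d}z/z$ by an exact form.

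What is new in \eqref{list} is its completeness. No enhancing orbit of $J$ is missed by considering principal orbits only, as was anticipated in \cite{Gia17,CGHS}.

\subsection{Punctures of type III}\label{ss:III}

Consider the $A_{N-1}$ theory on a sphere with a full puncture at $z=0$ and an irregular puncture at $z=\infty$. The curve and differential are
\begin{equation}\label{curve}
\det(x-M)+\sum_{a\ge0,\;l\ge1}u_{al}\,x^az^l=0\,,\qquad\lambda_{\rm SW}=x\,\frac{{\rm d}z}{z}\,,
\end{equation}
where $D(x)=1$, $D(z)=\nu>0$ and $a+l\nu\le N$. We assume that this defines an SCFT whose generic curve is irreducible, with genus equal to the rank $r$. We also assume that $u_{01}$ is a CB operator, so that $\Dm=N-\nu$, as in \eqref{data}.

At large $z$ the roots $x(z)$ grow at most like $z^{1/\nu}$. We call the puncture \emph{degenerate} in either of two cases:
\begin{itemize}
\item[(a)] two distinct branches of the curve have the same nonzero leading term $c\,z^{1/\nu}$;
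\item[(b)] $e\ge2$ roots stay bounded, while all the others grow like $z^{1/\nu}$.
\end{itemize}
Punctures of type III \cite{Xie} have integer $1/\nu$ and a diagonal Hitchin field with coincident leading eigenvalues. After a generic shift $x\to x+c\,z^{1/\nu}$ they fall under (a), whatever their subleading degeneracies. We claim that \emph{for a degenerate puncture no nonzero orbit of $SU(N)$ leads to enhancement.} The proof compares two counts of the rank.

\subsubsection*{The rank from the curve}

Let $T$ be the triangle with vertices $(0,0)$, $(N,0)$ and $(0,N/\nu)$, and let $g_T$ be the number of its interior lattice points. The Newton polygon $\Pi$ of \eqref{curve} lies in $T$. The closure of the curve in the toric surface of $\Pi$ has arithmetic genus equal to the number of interior points of $\Pi$ \cite{Kho}.

In case (a) the two branches end at the same point of a boundary divisor. The closure is then singular, and its geometric genus is smaller than its arithmetic genus. In case (b) the curve has degree $L=(N-e)/\nu$ in $z$, so the point $(1,L)$ is interior to $T$ but not to $\Pi$. In both cases
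\begin{equation}\label{less}
r<g_T\,.
\end{equation}

\subsubsection*{The rank from enhancement}

Let $n_u(w)$ and $n_M(w)$ count the $u_i$ and the singlets of weight $w$. Condition (C1) says that $n_u(w)=n_u(w+s)+n_M(w+s)$ for $w>1$. Iterating,
\begin{equation}\label{chain}
n_u(w)=\sum_{l\ge1}n_M(w+ls)\qquad(w>1)\,.
\end{equation}

For the principal orbit, $s=\nu$ and the singlets have weights $2,\dots,N$. By \eqref{chain}, $r$ is the number of pairs of integers $A,l\ge1$ with $(N+1-A)-l\nu>1$. These are the interior points of $T$, in contradiction with \eqref{less}.

For a non-principal orbit, $d=y_1$. There are two singlets of weight $\frac12(y_1+y_2)$ with opposite nonzero charges under a $U(1)$ commuting with $\rho$. In an $\cN=2$ SCFT, a $U(1)$ commuting with the $\cN=1$ subalgebra is a combination of $R_{\cN=2}-2I_3$ and flavor symmetries. It therefore gives equal charges to CB operators of equal dimension. The two singlets must then decouple, so $\frac12(y_1+y_2)\le1+s$, or
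\begin{equation}
N-\nu=\Dm\le1+\tfrac12(y_1-y_2)\le\tfrac12N\,.
\end{equation}
If $\nu>N/2$, the curve is linear in $z$ and $r=0$, contrary to our assumptions. Hence $\nu=N/2$, $\rho=[N-1,1]$ and $s=N/2-1$. There are singlets of weight $N-A$ for $A=1,\dots,N-1$, and by \eqref{chain} each one with $A<N/2$ gives a CB operator. The interior points of $T$ are exactly the points $(A,1)$ with $1\le A<N/2$. Thus $r\ge g_T$, which again contradicts \eqref{less}.

\section{Conclusions}\label{s:concl}

For theories whose index has the form \eqref{P}, enhancement along a Maruyoshi-Song flow results from the saturation of a unitarity bound. The anomaly conditions of \cite{Gia18} place the flow exactly on that bound, and this is why they are sufficient. Separately, we have shown that \eqref{list} exhausts the non-principal orbits of $J$ which can enhance in $D_k^b(J)$, and that the accidental enhancements contemplated in \cite{CGHS} for type III punctures do not occur in the setting of Subsection \ref{ss:III}.

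Several limitations remain. Sufficiency rests on Assumption A, and the exclusion results rest on Assumption B. We establish that the fixed point has extended supersymmetry, but its identification with a particular Argyres-Douglas theory still relies on matching protected data. We have not treated symplectic or odd orthogonal flavor groups, nor punctures so degenerate that $u_{01}$ ceases to be a CB operator.

Most importantly, we have derived \eqref{P} only for the Lagrangian theories of Subsection \ref{ss:UV} and for $D_k(SU(2))$ with odd $k$. The factor $(1-\xi^{\Delta_*})/(1-p\,\xi^{\Delta_*-1})$ is what one expects when a CB operator and its spinor partner annihilate the moment map, and this property makes no reference to a Lagrangian. We conjecture that \eqref{P} holds for every $D_k^b(J)$, with $\Delta_*=h-b/k$. Subsection \ref{ss:main} would then give enhancement for the principal flow of every theory in the class.

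\begin{thebibliography}{99}
\bibitem{MS1} K.~Maruyoshi and J.~Song, \emph{Enhancement of supersymmetry via renormalization group flow and the superconformal index}, arXiv:1606.05632.
\bibitem{MS2} K.~Maruyoshi and J.~Song, \emph{$\cN=1$ deformations and RG flows of $\cN=2$ SCFTs}, arXiv:1607.04281.
\bibitem{AMS} P.~Agarwal, K.~Maruyoshi and J.~Song, \emph{$\cN=1$ deformations and RG flows of $\cN=2$ SCFTs, part II: non-principal deformations}, arXiv:1610.05311.
\bibitem{ASS} P.~Agarwal, A.~Sciarappa and J.~Song, \emph{$\cN=1$ Lagrangians for generalized Argyres-Douglas theories}, arXiv:1707.04751.
\bibitem{BG} S.~Benvenuti and S.~Giacomelli, \emph{Lagrangians for generalized Argyres-Douglas theories}, arXiv:1707.05113.
\bibitem{WX} Y.~Wang and D.~Xie, \emph{Classification of Argyres-Douglas theories from M5 branes}, arXiv:1509.00847.
\bibitem{Gia17} S.~Giacomelli, \emph{RG flows with supersymmetry enhancement and geometric engineering}, arXiv:1710.06469.
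\bibitem{Gia18} S.~Giacomelli, \emph{Infrared enhancement of supersymmetry in four dimensions}, arXiv:1808.00592.
\bibitem{CGHS} F.~Carta, S.~Giacomelli, H.~Hayashi and R.~Savelli, \emph{The geometry of SUSY enhancement}, arXiv:1910.09568.
\bibitem{DZM} M.~Del Zotto and R.~Moscrop, \emph{BPS states and the flow of renormalization}, arXiv:2612.49049.
\bibitem{Evt} M.~Evtikhiev, \emph{Studying superconformal symmetry enhancement through indices}, arXiv:1708.08307.
\bibitem{CMNS} M.~Cho, K.~Maruyoshi, E.~Nardoni and J.~Song, \emph{Large landscape of 4d superconformal field theories from small gauge theories}, arXiv:2408.02953.
\bibitem{Ben} S.~Benvenuti, \emph{$\cN=1$ Lagrangians with supersymmetry enhancement for D-type conformal matter on a torus}, arXiv:2612.28698.
\bibitem{flip} S.~Benvenuti and S.~Giacomelli, \emph{Supersymmetric gauge theories with decoupled operators and chiral ring stability}, arXiv:1706.02225.
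\bibitem{IW} K.~Intriligator and B.~Wecht, \emph{The exact superconformal R-symmetry maximizes $a$}, hep-th/0304128.
\bibitem{CDI} C.~C\'ordova, T.~Dumitrescu and K.~Intriligator, \emph{Multiplets of superconformal symmetry in diverse dimensions}, arXiv:1612.00809.
\bibitem{RH} G.-f.~Ren and M.-x.~Huang, \emph{Superconformal index for $\cN=4$ super Yang-Mills and elliptic Macdonald polynomials}, arXiv:2604.00924.
\bibitem{HRW} M.-x.~Huang, G.-f.~Ren and X.~Wang, \emph{Superconformal index identities for dual gauge theories}, arXiv:2611.34487.
\bibitem{Cher} I.~Cherednik, \emph{Double affine Hecke algebras and Macdonald's conjectures}, Ann.\ Math.\ {\bf141} (1995) 191.
\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{RV} E.~M.~Rains and M.~Vazirani, \emph{Vanishing integrals of Macdonald and Koornwinder polynomials}, Transform.\ Groups {\bf12} (2007) 725, math/0606204.
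\bibitem{RW} E.~M.~Rains and S.~O.~Warnaar, \emph{Bounded Littlewood identities}, arXiv:1506.02755.
\bibitem{CM} D.~H.~Collingwood and W.~M.~McGovern, \emph{Nilpotent Orbits in Semisimple Lie Algebras}, Van Nostrand Reinhold, 1993.
\bibitem{Xie} D.~Xie, \emph{General Argyres-Douglas theory}, arXiv:1204.2270.
\bibitem{Kho} A.~G.~Khovanskii, \emph{Newton polyhedra and the genus of complete intersections}, Funct.\ Anal.\ Appl.\ {\bf12} (1978) 38.
\end{thebibliography}

\end{document}
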